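\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{thmtools,thm-restate}
\usepackage{fullpage}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{open}[theorem]{Open Problem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\flow}{\mathsf{Flow}}
\newcommand{\vc}{\mathsf{Conn}}
\newcommand{\Alt}{\mathsf{Alt}}
\newcommand{\vin}{\mathrm{in}}
\newcommand{\vout}{\mathrm{out}}
\newcommand{\voff}{\mathrm{off}}

\title{Private Maximum Flows, Local Decoding,\\ and the Price of Pure Privacy}
\author{Claude}
\date{Autonomous unpublished manuscript}

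\begin{document}
\maketitle

How accurately can the maximum flow values between the vertices of an $n$-vertex
network be published when its capacities are private? In undirected networks,
error $\widetilde O(\sqrt n)$ was recently shown to suffice for all pairs at once.
In directed networks, the only bounds we know of come from generic mechanisms:
$\widetilde O(n)$ under approximate differential privacy, and $O(n^{3/2})$ under
pure differential privacy.

We determine the optimal exponents for directed networks.
\begin{itemize}
\item For \emph{all pairs}, pure privacy forces error $n^{3/2-o(1)}$. Thus these
$n^2$ numbers are essentially as hard to release as the values of all $2^n$ cuts.
Under approximate privacy the optimal error is $\widetilde\Theta(n)$. The pure lower
bound uses vector balancing to store codewords in the capacities, and uses flows to
run a local decoder on them.

\item For a \emph{single source}, we find the trade-off between the two notions of
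privacy. The optimal error is $\sqrt{n\cdot\min\{n,\log(1/\delta)\}}$ up to a
factor $n^{o(1)}$, for every $0\le\delta\le 1/n$.

\item The single-source bound persists in \emph{simple unweighted graphs}, both for
directed edge connectivity and for undirected vertex connectivity. For these two
problems, no purely private mechanism with a small constant privacy parameter beats
the trivial error $n$ by a polynomial factor.
\end{itemize}

\setcounter{tocdepth}{1}
{\small\tableofcontents}
\newpage

\section{Introduction}

A \emph{network} on a public set of $n$ vertices assigns a nonnegative integer
capacity $w(u,v)$ to every ordered pair of distinct vertices. We write
$\flow_w(s,t)$ for the value of a maximum $s$--$t$ flow, or equivalently of a
minimum $s$--$t$ cut. The \emph{private maximum flow} problem asks for estimates of
these values that are $(\eps,\delta)$-differentially private~\cite{DMNS06}, where
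two networks are neighbours if a single capacity differs by one. Privacy is
\emph{pure} if $\delta=0$ and \emph{approximate} otherwise. A mechanism has
\emph{error} $\alpha$ if, on every input, all its estimates are within $\alpha$ of
the truth with probability at least $2/3$.

The undirected problem has received much attention. Dalirrooyfard, Mitrovi\'c and
Nevmyvaka~\cite{DMN23} showed that releasing a minimum $s$--$t$ cut itself costs
error $\Theta(n)$, and Aamand et al.~\cite{ACD25} released a whole Gomory--Hu tree
with error $\widetilde O(n)$. The latter paper asked whether the all-pairs
\emph{values} can be released with polynomially smaller error. Aamand, Chen,
Dalirrooyfard, Mitrovi\'c, Silwal and Xu~\cite{ACD26} recently answered this by
achieving error $\widetilde O(\sqrt n)$. They asked for the optimal bounds, both for
all pairs and for a single source.

Undirected flow values are highly structured, since a single tree describes all of
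them~\cite{GH61}. Directed networks have no such trees~\cite{Ben95}, and for them we
are aware only of the following standard guarantees.

\begin{theorem}[Generic mechanisms~\cite{DMNS06,DR14,GRU12}]\label{thm:generic}
Let $0<\eps<1$ and $0<\delta<1/2$. Any $k\ge2$ flow values can be released with error
$O(k\log k/\eps)$ under $(\eps,0)$-privacy, and with error
$O(\sqrt{k\log k\,\log(1/\delta)}/\eps)$ under $(\eps,\delta)$-privacy. The values
of all cuts, and hence all flow values, can be released with error $O(n^{3/2}/\eps)$
under $(\eps,0)$-privacy.
\end{theorem}

The last bound looks particularly wasteful, since it answers $2^n$ queries in order
to report $n^2$ of them. It is also a factor of about $\sqrt n$ worse than the bound
under approximate privacy. For \emph{linear} queries on polynomially many variables,
the optimal mean squared errors under the two notions of privacy agree up to
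polylogarithmic factors, and both are governed by hereditary
discrepancy~\cite{MN12,NTZ13}. One might therefore expect pure error
$\widetilde O(n)$ for flows.

We show that this expectation is false. For directed networks, the generic mechanisms
are optimal up to a factor $n^{o(1)}$, for all pairs and for a single source, under
both notions of privacy. For small constant $\eps$ the answer is as follows.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|cc}
 & $\delta=1/\mathrm{poly}(n)$ & $\delta=0$\\ \hline
single source & $\widetilde\Theta(\sqrt n)$ & $n^{1-o(1)}$\\
all pairs & $\widetilde\Theta(n)$ & $n^{3/2-o(1)}$
\end{tabular}
\end{center}
Our results do not address the undirected edge-cut questions of~\cite{ACD26}.

\subsection{All-Pairs Maximum Flows}

Our main result matches the last bound of Theorem~\ref{thm:generic}.

\begin{restatable}[Pure privacy]{theorem}{thmpure}\label{thm:pure}
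There is an absolute constant $\eps_0>0$ such that, for $0<\eps\le\eps_0$, every
$(\eps,0)$-private mechanism for all-pairs flow values has error at least
$n^{3/2-o(1)}/\eps$. This holds even on acyclic networks with capacities at most
$\mathrm{poly}(n)/\eps$.
\end{restatable}

The $o(1)$ term is $O(\log\log\log n/\log\log n)$. A common route to lower bounds for
private graph problems is to freeze the optimal solutions, so that the queries become
linear, and then to bound their discrepancy from below. This is how the lower bounds
for private shortest path distances were obtained~\cite{CGK23,BDG24}. For flows this
route gives the following bound, which is tight up to logarithmic factors when
$\delta=1/\mathrm{poly}(n)$.

\begin{restatable}[Approximate privacy]{theorem}{thmapprox}\label{thm:approx}
For $0<\eps\le1/100$ and $0\le\delta\le\eps$, every $(\eps,\delta)$-private mechanism
for all-pairs flow values has error $\Omega(n/\eps)$.
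\end{restatable}

Theorem~\ref{thm:approx} is a routine application of the reconstruction
attack~\cite{DN03,DY08}, included to complete the table. The additional factor
$n^{1/2-o(1)}$ in Theorem~\ref{thm:pure} comes from the nonlinearity of flows.

The closest earlier result in spirit is due to De~\cite{De12}. He used
error-correcting codes to design nonlinear queries of low sensitivity that separate
pure from approximate privacy. We are not free to design the queries: all of them must
be flow values in one network with only $n$ vertices.

\subsection{Single-Source Maximum Flows}

Suppose next that only the values $\flow_w(s,t)$ for one public source $s$ are wanted.
Here we can also handle the values of $\delta$ between the two columns of the table.

\begin{restatable}[Single source]{theorem}{thmsingle}\label{thm:single}
Let $0<\eps\le 1/100$ and $0\le\delta\le\min\{\eps^2,1/n\}$, and put
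$\Lambda=\min\{n,\ln(1/\delta)\}$. Every $(\eps,\delta)$-private mechanism for
single-source flow values has error at least $\sqrt n\cdot\Lambda^{1/2-o(1)}/\eps$.
\end{restatable}

Theorem~\ref{thm:generic} with $k=n-1$ gives error $O(\sqrt{n\Lambda}\log n/\eps)$, so
the better of the Laplace and Gaussian mechanisms is essentially optimal. Steinke and
Ullman~\cite{SU16} proved a trade-off of the same shape for one-way marginals, where a
record has exponentially many possible values. In our instances fewer than $n$
capacities are private.

\subsection{Connectivity in Unweighted Graphs}

In a simple graph, neighbouring inputs differ in the presence of one edge. If the
graph is directed, then $\flow(s,t)$ is the maximum number of edge-disjoint $s$--$t$
paths. If it is undirected, we consider the \emph{vertex connectivity} $\vc(s,t)$, the
maximum number of internally vertex-disjoint $s$--$t$ paths.

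\begin{restatable}[Simple graphs]{theorem}{thmsimple}\label{thm:simple}
Let $0\le\delta\le1/n$ and $\Lambda=\min\{n,\ln(1/\delta)\}$. A $(1/100,\delta)$-private
mechanism has error at least $\sqrt n\cdot\Lambda^{1/2-o(1)}$ if, for a fixed vertex
$s$ and all $t\ne s$, it estimates either
\begin{enumerate}
\item[(a)] $\flow(s,t)$ in simple directed acyclic graphs, or
\item[(b)] $\vc(s,t)$ in simple undirected graphs.
\end{enumerate}
\end{restatable}

Both quantities have sensitivity one, so this bound too is matched by the Laplace and
Gaussian mechanisms. Both are also less than $n$. For $\delta=0$ the theorem therefore
says that ignoring the graph is optimal up to a factor $n^{o(1)}$.

\subsection{Technical Overview}

We use a packing argument~\cite{HT10}. Fix a small constant $\eps$. It suffices to find
$2^{\Omega(D)}$ networks, within distance $O(D)$ of each other, such that flow values
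with error $\alpha$ identify the network. For a single source we need both $D$ and
$\alpha$ to be $n^{1-o(1)}$. So about $n$ private arcs must hold about $n$ bits, and
\emph{each} of those bits must move some flow value by about $n$.

\paragraph{Local Decoding.}
We let the private arcs spell out a word $c$ of a constant-rate locally decodable
code~\cite{KT00}. The code consists of the functions $c:\F_q^m\to\{0,1\}$ whose sum on
every line is even. Guo, Kopparty and Sudan~\cite{GKS13} showed that it has high rate
when $q$ is large compared to $m$. The lines through a point $t$ partition the other
points, and each part has parity $c(t)$. Adding up these parities amplifies the bit
$c(t)$ by the number of lines, which is $n^{1-o(1)}$.

\paragraph{Decoding with Flows.}
We do not compute a parity inside the network. Instead we cap the flow out of each line
at a threshold $\theta$, so that a line with $N$ ones contributes $\min\{\theta,N\}$.
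The parity of $N$ is an alternating sum of these numbers over the $q$ thresholds, and
this sum can be taken after the estimates are released.

There are too many lines to give each its own vertex. We therefore build caps only for
the lines through the origin, and move $c$ into position with a butterfly network. A
sink sets the switches of the butterfly through its choice of in-neighbours. Terminals
that select a part of a shared network are familiar from running time lower bounds for
all-pairs flows~\cite{KT18}.

\paragraph{Many Sources via Vector Balancing.}
For all pairs, we store about $n$ codewords in about $n^2$ private arcs. The $i$th
source feeds each input of the decoder with a signed sum of $n$ capacities, where the
signs form the $i$th row of a Hadamard matrix. Inverting this matrix gives real
capacities that present the $i$th codeword to the $i$th source at amplitude $\sqrt n$.
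These capacities must be rounded to integers without corrupting the codewords, and the
packing argument tolerates only a constant loss. Spencer's theorem provides such a
rounding. The two amplifications multiply to $n^{3/2-o(1)}$.

\section{Preliminaries}

\paragraph{Notation.}
We write $[k]=\{1,\dots,k\}$ and assume that $n$ is sufficiently large. Networks with
fewer than $n$ vertices are padded with isolated vertices. For a power of two $N$, let
$H_N\in\{\pm1\}^{N\times N}$ be a Hadamard matrix, so that
$H_NH_N^\top=H_N^\top H_N=NI$. For a bipartite graph with sides $X$ and $Y$, and subsets
$X'\subseteq X$ and $Y'\subseteq Y$, let $\nu(X',Y')$ be the size of a maximum matching
in the subgraph induced on $X'\cup Y'$.

\paragraph{Differential Privacy.}

\begin{definition}
A randomized mechanism $\CM$ is \emph{$(\eps,\delta)$-private} if
$\p[\CM(w)\in E]\le e^\eps\,\p[\CM(w')\in E]+\delta$ for all neighbouring inputs $w,w'$
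and all events $E$.
\end{definition}

Privacy is preserved when the output is post-processed. The \emph{distance} between two
inputs is the length of a shortest chain of neighbours joining them. We use the
following standard form of the packing argument.

\begin{proposition}[Packing]\label{prop:packing}
Let $(w_c)_{c\in I}$ be a finite family of inputs with pairwise distances at most $D$.
Let $\CM$ be an $(\eps,\delta)$-private mechanism that always outputs a subset of $I$ of
size at most $J$. Then
\[
\frac1{|I|}\sum_{c\in I}\p[c\in\CM(w_c)]~\le~e^{\eps D}\Big(\frac J{|I|}+D\delta\Big).
\]
\end{proposition}
\begin{proof}
F$\!$ix $c_0\in I$. Iterating the definition along a chain gives
$\p[c\in\CM(w_c)]\le e^{\eps D}(\p[c\in\CM(w_{c_0})]+D\delta)$. The probabilities on the
right sum to at most $J$.
\end{proof}

We also recall why Theorem~\ref{thm:generic} holds. Each flow value changes by at most
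one between neighbours, so the first two bounds are those of the Laplace and Gaussian
mechanisms. For the third, add independent Laplace noise of scale $1/\eps$ to every
capacity. By Bernstein's inequality, for a large constant $C$, the noise in a given cut
exceeds $Cn^{3/2}/\eps$ in absolute value with probability at most $4^{-n}$. Take a union
bound, and report for each pair the least noisy value of a cut separating it.

\paragraph{Discrepancy.}
The next statement is Spencer's theorem, combined with the bound of Lov\'asz, Spencer and
Vesztergombi on linear discrepancy in terms of hereditary discrepancy.

\begin{lemma}[\cite{Spe85,LSV86}]\label{lem:spencer}
There is a positive integer $C_0$ such that, for every $N$, every $M\in[-1,1]^{N\times N}$
and every $y\in\R^N$, some $z\in\Z^N$ satisfies $\|z-y\|_\infty\le1$ and
$\|M(z-y)\|_\infty\le C_0\sqrt N$.
\end{lemma}

\paragraph{The Line Code.}
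Let $q=2^r$ and $m\ge1$, and put $P=\F_q^m$, $L=|P|=q^m$ and $d=rm$. The letter $\ell$
always ranges over the lines of $P$ through the origin. Their number is
\[
R=\frac{L-1}{q-1}~\ge~\frac Lq .
\]

\begin{definition}[Line code]
The code $\CC$ consists of all $c\in\{0,1\}^P$ that have an even number of ones on every
affine line $t+\ell$.
\end{definition}

For $c\in\{0,1\}^P$, $t\in P$ and $\theta\in\{0,\dots,q-1\}$, define
\[
N_{t,\ell}(c)=\sum_{p\in(t+\ell)\setminus\{t\}}c(p),\qquad
\Phi_{t,\theta}(c)=\sum_\ell\min\{\theta,N_{t,\ell}(c)\},
\]
where the sums are taken in $\Z$. For a real sequence $f=(f_0,\dots,f_{q-1})$, let
\[
\Alt(f)=\sum_{\theta=1}^{q-1}(-1)^{\theta-1}(f_\theta-f_{\theta-1}).
\]
This functional is linear, vanishes on constant sequences, and satisfies
$|\Alt(f)|\le2q\|f\|_\infty$.

\begin{proposition}[Parity from thresholds]\label{prop:alt}
For all $c\in\CC$ and $t\in P$, we have $\Alt\big((\Phi_{t,\theta}(c))_\theta\big)=R\cdot c(t)$.
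\end{proposition}
\begin{proof}
Let $0\le N\le q-1$ be an integer. The difference $\min\{\theta,N\}-\min\{\theta-1,N\}$
equals $1$ if $\theta\le N$ and $0$ otherwise. Hence $\Alt((\min\{\theta,N\})_\theta)$
equals $N\bmod 2$. Since $c\in\CC$, each of the $R$ numbers $N_{t,\ell}(c)$ has parity
$c(t)$.
\end{proof}

\section{All-Pairs Maximum Flows}

Section~\ref{sec:pure} proves our main theorem.

\thmpure*

Section~\ref{sec:approx} then gives the much shorter argument for approximate privacy.

\thmapprox*

\subsection{The Lower Bound for Pure Privacy}\label{sec:pure}

The proof has three ingredients. The first is a choice of parameters for which the line
code has constant rate and short lines. It is essentially due to~\cite{GKS13}.

\begin{lemma}[Parameters]\label{lem:code}
For every sufficiently large real $\Lambda$, there are $r$ and $m$ such that
\[
|\CC|\ge2^{L/2},\qquad \Lambda/q^3\le L\le\Lambda/q^2,\qquad
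\max\{d,13\}\le q\le\Lambda^{O(\log\log\log\Lambda/\log\log\Lambda)} .
\]
\end{lemma}

The second expresses every $\Phi_{t,\theta}(c)$ as a matching number in one small graph.
The word $c$ selects vertices on one side, and the query $(t,\theta)$ selects vertices on
the other.

\begin{lemma}[Decoder]\label{lem:decoder}
There is a bipartite graph $\Gamma$ with at most $8dL$ vertices and with sides
$X=X^*\sqcup\{x_p:p\in P\}$ and $Y$, and there are sets $Y_{t,\theta}\subseteq Y$ for
$t\in P$ and $0\le\theta\le q-1$, with the following properties. Each $x_p$ has degree two.
For every $c\in\{0,1\}^P$, the set $X_c=X^*\cup\{x_p:c(p)=1\}$ satisfies
\[
\nu(X_c,Y_{t,\theta})=2dL+\Phi_{t,\theta}(c)\qquad\text{for all }t\text{ and }\theta .
\]
\end{lemma}

The third stores $N$ signs at amplitude $\sqrt N$ in an integer vector of $\ell_1$-norm
$O(N)$.

\begin{lemma}[Encoder]\label{lem:encoder}
Let $C_1=C_0+2$. For every power of two $N$ and every $\zeta\in\{\pm1\}^N$, there is
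$z\in\Z^N$ with $\|z\|_1\le C_1N$ and $\zeta_i(H_Nz)_i\ge\sqrt N$ for all $i\in[N]$.
\end{lemma}

The lemmas are proved in Sections~\ref{sec:decoder}--\ref{sec:code}. We first derive the
theorem from them.

\begin{proof}[Proof of Theorem~\ref{thm:pure}]
Apply Lemma~\ref{lem:code} with $\Lambda=n$. Let $N$ be the largest power of four that is
at most $L$, and write $H=H_N$. Put $\eps_0=1/(20C_1)$, and define the positive integers
\[
\kappa=\lfloor\eps_0/\eps\rfloor\ge\frac{\eps_0}{2\eps},\qquad K=C_1N,\qquad A=\kappa\sqrt N .
\]

\medskip\noindent\textbf{The networks.}
We build one network for each tuple $\mathbf c=(c_1,\dots,c_N)\in\CC^N$. For $p\in P$, let
$z_p\in\Z^N$ be given by Lemma~\ref{lem:encoder} for the signs $(2c_i(p)-1)_{i\in[N]}$. Its
entries $z_{p,j}$ have absolute value at most $K$.

Besides the vertices of $\Gamma$, the network has sources $s_i$ for $i\in[N]$, selectors
$a_j^{\xi}$ for $j\in[N]$ and $\xi\in\{\pm1\}$, vertices $u_p$ for $p\in P$, and a sink
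$\tau_{t,\theta}$ for every query $(t,\theta)$. Its arcs are:
\begin{enumerate}
\item $s_i\to a_j^{\xi}$ whenever $H_{ij}=\xi$, of capacity $2\kappa KL$;
\item $a_j^{\xi}\to u_p$ for all $j,\xi,p$, of capacity $\kappa(K+\xi z_{p,j})$;
\item from every $u_p$ to every sink, of capacity $\kappa KN$;
\item $u_p\to x_p$ for all $p$, and from every source to every vertex of $X^*$, of capacity $A$;
\item the edges of $\Gamma$, directed from $X$ to $Y$, of capacity $A$;
\item $y\to\tau_{t,\theta}$ whenever $y\in Y_{t,\theta}$, of capacity $A$.
\end{enumerate}
The network is acyclic and has at most $8dL+3N+L+qL\le13qL\le q^2L\le n$ vertices. Only
the arcs of type~2 depend on $\mathbf c$. Hence any two of these networks are within
distance
\[
D=2\kappa\cdot L\cdot2C_1N,\qquad\text{and}\qquad\eps D\le NL/5 .
\]

\medskip\noindent\textbf{The flow values.}
Consider a source $s_i$ and a sink $\tau=\tau_{t,\theta}$. No path from $s_i$ to $\tau$
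visits another source or sink, or a selector that is not an out-neighbour of $s_i$. The
type-2 arcs into $u_p$ that are reachable from $s_i$ have total capacity
\[
\sigma_p=\kappa KN+\kappa(Hz_p)_i .
\]
By the choice of $z_p$, we have $\sigma_p\ge\kappa KN+A$ if $c_i(p)=1$, and
$\sigma_p<\kappa KN$ if $c_i(p)=0$. We claim that
\begin{equation}\label{eq:flow}
\flow(s_i,\tau_{t,\theta})=\sum_{p\in P}\min\{\sigma_p,\kappa KN\}+A\cdot\nu(X_{c_i},Y_{t,\theta}).
\end{equation}

For the lower bound, note that each type-1 arc can saturate all the arcs leaving its
selector. Send $\min\{\sigma_p,\kappa KN\}$ units through each $u_p$ directly to $\tau$.
After this, every vertex of $X_{c_i}$ can still be supplied with $A$ units, all at the same
time. Route $A$ units along each edge of a maximum matching between $X_{c_i}$ and
$Y_{t,\theta}$.

For the upper bound, K\H{o}nig's theorem gives a vertex cover $Q$ of the subgraph induced on
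$X_{c_i}\cup Y_{t,\theta}$ with $|Q|=\nu(X_{c_i},Y_{t,\theta})$. Remove the following arcs.
If $c_i(p)=0$, remove the reachable arcs into $u_p$. If $c_i(p)=1$, remove $u_p\to\tau$. For
$x\in Q\cap X$, remove the one arc into $x$ that is reachable from $s_i$. For
$y\in Q\cap Y$, remove $y\to\tau$. The total capacity removed is the right side
of~\eqref{eq:flow}. A path from $s_i$ to $\tau$ that survives the first two kinds of removal
uses an edge of $\Gamma$ between $X_{c_i}$ and $Y_{t,\theta}$. That edge meets $Q$, so the
path is cut as well. This proves~\eqref{eq:flow}.

\medskip\noindent\textbf{Recovering the codewords.}
The first term of~\eqref{eq:flow} does not depend on $\theta$. So Lemma~\ref{lem:decoder} and
Proposition~\ref{prop:alt} give
\[
\Alt\big((\flow(s_i,\tau_{t,\theta}))_\theta\big)=AR\cdot c_i(t).
\]
Suppose that an $(\eps,0)$-private mechanism has error $\alpha\le AL/(5q^2)$. Apply $\Alt$ to
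its estimates and divide by $AR$. With probability at least $2/3$, this approximates every bit
$c_i(t)$ to within $2q\alpha/(AR)\le2/5$, and rounding recovers $\mathbf c$.

On the other hand, Proposition~\ref{prop:packing} with $I=\CC^N$ and $J=1$ bounds the average
probability of recovering $\mathbf c$ by
\[
e^{NL/5}\cdot2^{-NL/2}\le e^{-NL/10}<2/3 .
\]
This contradiction shows that
\[
\alpha>\frac{\kappa\sqrt N\,L}{5q^2}=\Omega\Big(\frac{L^{3/2}}{\eps q^2}\Big)
=\Omega\Big(\frac{n^{3/2}}{\eps q^{7}}\Big).
\]
Since $q=n^{o(1)}$, the theorem follows.
\end{proof}

\subsubsection{Proof of Lemma~\ref{lem:decoder}}\label{sec:decoder}

We turn a butterfly network into a bipartite graph by the classical vertex-splitting
reduction from disjoint paths to matchings (see~\cite{IP73}). An extra pendant vertex lets us
turn off a switch from the side $Y$ alone.

\begin{proof}[Proof of Lemma~\ref{lem:decoder}]
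Choose a basis $e_1,\dots,e_d$ of $P$ over $\F_2$, and write $t=\sum_it_ie_i$. A \emph{switch}
is a triple $v=(i,p,b)\in[d]\times P\times\{0,1\}$, and a \emph{slot} is a pair $(\ell,a)$ with
$a\in[q-1]$. The set $X^*$ has one vertex $v^{\vout}$ for each switch $v$. The side $Y$
consists of the slots, together with two vertices $v^{\vin}$ and $v^{\voff}$ for each switch.
The number of vertices is $L+6dL+(L-1)\le8dL$. The edges join:
\begin{itemize}
\item $v^{\vout}$ to both $v^{\vin}$ and $v^{\voff}$, for each switch $v$;
\item $x_p$ to $(1,p+be_1,b)^{\vin}$, for $b\in\{0,1\}$;
\item $(i-1,p,b')^{\vout}$ to $(i,p+be_i,b)^{\vin}$, for $2\le i\le d$ and $b,b'\in\{0,1\}$;
\item $(d,p,b)^{\vout}$ to every slot $(\ell,a)$ with $p\in\ell\setminus\{0\}$.
\end{itemize}
Given $t$, call the switch $(i,p,b)$ \emph{on} if $b=t_i$, and \emph{off} otherwise. There are
$dL$ switches of each kind. Define
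\[
Y_{t,\theta}=\{v^{\vin}:v\text{ is on}\}\cup\{v^{\voff}:v\text{ is off}\}\cup\{(\ell,a):a\le\theta\}.
\]

The \emph{track} of $p\in P$ is the sequence of switches
\[
v_i=\Big(i,\;p+\sum_{k\le i}t_ke_k,\;t_i\Big),\qquad i\in[d].
\]
The tracks partition the switches that are on. The track of $p$ ends at position $p+t$. For
$p\ne t$, we say that it \emph{belongs} to the line $\ell$ containing $p+t$. As the
characteristic is two, the tracks that belong to $\ell$ are those of the points of
$(t+\ell)\setminus\{t\}$.

\medskip\noindent\textbf{A matching.}
Match $v^{\vout}$ to $v^{\voff}$ for each switch $v$ that is off. For each $\ell$, choose
$\min\{\theta,N_{t,\ell}(c)\}$ points $p$ with $c(p)=1$ whose tracks belong to $\ell$. On each
chosen track, use the $d+1$ edges
\[
x_pv_1^{\vin},\quad v_1^{\vout}v_2^{\vin},\quad\dots,\quad v_{d-1}^{\vout}v_d^{\vin},\quad
v_d^{\vout}(\ell,a),
\]
with a different $a\le\theta$ for each chosen track of $\ell$. On every other track, use the
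$d$ edges $v_i^{\vout}v_i^{\vin}$. This is a matching between $X_c$ and $Y_{t,\theta}$ of size
$2dL+\Phi_{t,\theta}(c)$.

\medskip\noindent\textbf{A vertex cover of the same size.}
Begin with $v^{\vout}$ for every switch $v$ that is off. Each uncovered edge of the induced
subgraph now starts at $x_p$, or at some $v_i^{\vout}$ on the track of $p$, for some $p$. It
ends at an in-vertex of the same track, or at a slot of the line to which that track belongs.

For the track of $t$, take its $d$ in-vertices. For a line $\ell$ with
$\theta\le N_{t,\ell}(c)$, take its $\theta$ available slots and the in-vertices of all its
tracks. For any other line, take the out-vertices of all its tracks, and its $N_{t,\ell}(c)$
vertices $x_p\in X_c$. Every edge is now covered, and we have used $2dL+\Phi_{t,\theta}(c)$
vertices. So the matching above is maximum.
\end{proof}

\subsubsection{Proof of Lemma~\ref{lem:encoder}}

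\begin{proof}[Proof of Lemma~\ref{lem:encoder}]
Let $y=(C_0+1)H_N^\top\zeta/\sqrt N$. Then $H_Ny=(C_0+1)\sqrt N\,\zeta$ and
$\|y\|_1\le\sqrt N\|y\|_2=(C_0+1)N$. Round $y$ to $z$ by Lemma~\ref{lem:spencer} with $M=H_N$.
This increases the $\ell_1$-norm by at most $N$, and it moves each coordinate of $H_Ny$ by at
most $C_0\sqrt N$.
\end{proof}

\subsubsection{Proof of Lemma~\ref{lem:code}}\label{sec:code}

We follow the monomial count of~\cite{GKS13}, with $m$ growing slowly.

\begin{proof}[Proof of Lemma~\ref{lem:code}]
Let $m$ be the largest integer with $(4m)^{m+2}\le\log_2\Lambda$, so that
$m=\Theta(\log\log\Lambda/\log\log\log\Lambda)$. Set
\[
r=\Big\lfloor\frac{\log_2\Lambda}{m+2}\Big\rfloor~\ge~(4m)^{m+1}~\ge~\max\{16,m+2\}.
\]
Then $Lq^2\le\Lambda\le2^{m+2}Lq^2\le Lq^3$. Moreover $q\le\Lambda^{1/(m+2)}$, $q\ge13$ and
$d\le r^2\le q$.

It remains to show that $\CC$ has dimension at least $L/2$ over $\F_2$. Its defining equations
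have coefficients in $\F_2$, so their rank is unchanged over $\F_q$. The $L$ monomials
$\prod_{i\le m}x_i^{g_i}$ with $0\le g_i\le q-1$ are linearly independent as functions on $P$.
It therefore suffices to show that at least half of them sum to zero on every affine line.

Let $h=\lceil\log_2m\rceil+1$, so that $2m\le2^h\le4m$ and $h2^{mh}\le(4m)^{m+1}\le r$. Among
the $r$ binary positions, mark $2^{mh}$ disjoint windows of $h$ consecutive positions. Call a
monomial \emph{good} if there is a window in which all of $g_1,\dots,g_m$ have only zero bits.
The fraction of monomials that are not good is $(1-2^{-mh})^{2^{mh}}<1/2$.

Restrict a good monomial to a line $\{t+av:a\in\F_q\}$. By Lucas's theorem,
$\prod_i(t_i+av_i)^{g_i}$ is a linear combination of powers $a^{f}$ with $f=\sum_if_i$, where
the binary support of each $f_i$ is contained in that of $g_i$. Here $t_i$ and $v_i$ denote
coordinates over $\F_q$. The sum $\sum_{a\in\F_q}a^f$ vanishes unless $f$ is a positive multiple
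of $q-1$, so it is enough to exclude that case.

Let $f>0$. Multiplication by a power of two modulo $q-1$ rotates the $r$ binary positions. Choose
the rotation that moves the common zero window to the top, and let $f_i'$ be the rotation of
$f_i$. Then $f_i'<q/2^h\le q/(2m)$, so $0<\sum_if_i'<q-1$. Modulo $q-1$, this sum is a power of
two times $f$. Hence $q-1$ does not divide $f$.
\end{proof}

\subsection{The Lower Bound for Approximate Privacy}\label{sec:approx}

\begin{proof}[Proof of Theorem~\ref{thm:approx}]
Let $N$ be the largest power of two that is at most $n/6$. Put $H=H_N$ and
$\kappa=\lfloor1/(100\eps)\rfloor$. Take vertices $a_k$ and $b_l$ for $k,l\in[N]$, and give the
arc $a_k\to b_l$ capacity $W_{kl}$, where $W$ is uniformly random in $\{0,\kappa\}^{N\times N}$.
For $i\in[N]$ and $\xi\in\{\pm1\}$, add a source $s_i^\xi$ with arcs to the $a_k$ with
$H_{ik}=\xi$, and a sink $\tau_i^\xi$ with arcs from the $b_l$ with $H_{il}=\xi$. These arcs have
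capacity $\kappa N$. Each source--sink flow value is then the sum of the selected submatrix of
$W$, and so
\[
(HWH^\top)_{ij}=\sum_{\xi,\xi'\in\{\pm1\}}\xi\xi'\,\flow(s_i^\xi,\tau_j^{\xi'}).
\]

Estimates with error $\alpha$ thus determine $HWH^\top$ to within $4\alpha N$ in Frobenius norm,
and $W$ to within $4\alpha$. After rounding to $\{0,\kappa\}$, at most $64\alpha^2/\kappa^2$
entries are wrong. If $\alpha\le\kappa N/80$, this is at most $N^2/100$. Some entry is then
guessed correctly with probability at least $\frac23\cdot\frac{99}{100}=0.66$.

Condition on the other entries, and apply Proposition~\ref{prop:packing} with $|I|=2$, $J=1$ and
$D=\kappa$. It bounds the same probability by $e^{0.01}(0.5+0.01)<0.52$. Hence
$\alpha>\kappa N/80=\Omega(n/\eps)$.
\end{proof}

\section{Single-Source Maximum Flows}\label{sec:single}

This section proves the following trade-off.

\thmsingle*

When $\delta>0$, packing is useful only up to distance about $\ln(1/\delta)/\eps$. We therefore
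use many short codewords and let the queries mix them through a Hadamard matrix. Only one codeword
will vary in the packing step.

Note that $\Lambda\ge\ln n$, so Lemma~\ref{lem:code} applies to $\Lambda$. Let $B$ be the largest
power of two that is at most $n/(11qL)$. It exists because $q^2L\le n$ and $q\ge13$. Let
$\Gamma^B$ be the disjoint union of $B$ copies of $\Gamma$.

For $\mathbf c=(c_1,\dots,c_B)\in\CC^B$, let $X_{\mathbf c}$ consist of $X_{c_k}$ in copy $k$, for
each $k\in[B]$. A \emph{query} is now a tuple $\tau=(t,\theta,j,\xi)$ with $t\in P$,
$0\le\theta\le q-1$, $j\in[B]$ and $\xi\in\{\pm1\}$. In copy $k$, the set $Y_\tau$ consists of
$Y_{t,\theta}$ if $(H_B)_{jk}=\xi$, and of $Y_{t,0}$ otherwise. Since $\Phi_{t,0}=0$,
Lemma~\ref{lem:decoder} gives
\begin{equation}\label{eq:mix}
\nu_\tau(\mathbf c):=\nu(X_{\mathbf c},Y_\tau)=2dLB+\sum_{k:\,(H_B)_{jk}=\xi}\Phi_{t,\theta}(c_k).
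\end{equation}
The graph $\Gamma^B$, one vertex for each query, and one source together have at most
$8dLB+2qLB+1\le11qLB\le n$ vertices.

We state the privacy argument separately, as Section~\ref{sec:simple} uses it too.

\begin{lemma}[Reconstruction]\label{lem:recon}
Let $\eps$, $\delta$ and $\Lambda$ be as in Theorem~\ref{thm:single}. Let
$(w_{\mathbf c})_{\mathbf c\in\CC^B}$ be inputs such that changing one codeword of $\mathbf c$
moves $w_{\mathbf c}$ by distance at most $L/(50\eps)$. Suppose that, for every $\mathbf c$, an
$(\eps,\delta)$-private mechanism run on $w_{\mathbf c}$ estimates all the $\nu_\tau(\mathbf c)$ to
within $\beta$ with probability at least $2/3$. Then
\[
\beta>\frac{L\sqrt B}{200q^2}=\Omega\Big(\frac{\sqrt{n\Lambda}}{q^4}\Big).
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:single}]
Let $\kappa=\lfloor1/(100\eps)\rfloor\ge1/(200\eps)$. Direct the edges of $\Gamma^B$ from the
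$X$-side to the $Y$-side. Add a source $s$ with an arc to each vertex of $X_{\mathbf c}$. For each
query $\tau$, add a sink with an arc from each vertex of $Y_\tau$. Give every arc capacity $\kappa$.
Then $\flow(s,\tau)=\kappa\,\nu_\tau(\mathbf c)$.

Changing one codeword alters at most $L$ arcs, so it moves the network by distance at most
$\kappa L\le L/(50\eps)$. A mechanism with error $\alpha$ therefore satisfies the hypothesis of
Lemma~\ref{lem:recon} with $\beta=\alpha/\kappa$. The theorem follows because $q=\Lambda^{o(1)}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:recon}]
The final estimate in the statement follows from $B\ge n/(22qL)$ and $L\ge\Lambda/q^3$. Suppose that
$\beta\le L\sqrt B/(200q^2)$, and write $\mathbf c(t)=(c_k(t))_{k\in[B]}$. By~\eqref{eq:mix} and
Proposition~\ref{prop:alt},
\[
\big(H_B\,\mathbf c(t)\big)_j=\frac1R\sum_{\xi\in\{\pm1\}}\xi\cdot
\Alt\big((\nu_{(t,\theta,j,\xi)}(\mathbf c))_\theta\big).
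\]
Substitute the released estimates on the right, apply $H_B^{-1}$, and round each coordinate to the
nearer of $0$ and $1$. Doing this for every $t$ yields words $\hat c_1,\dots,\hat c_B\in\{0,1\}^P$.

Assume that the estimates are accurate. Each coordinate of $H_B\,\mathbf c(t)$ is then obtained to
within $4q\beta/R\le\sqrt B/50$. As $H_B/\sqrt B$ is orthogonal, $\mathbf c(t)$ is obtained to within
$\sqrt B/50$ in Euclidean norm. So for each $t$, at most $B/625$ bits are rounded incorrectly. It
follows that at most $0.16B$ of the words $\hat c_k$ differ from $c_k$ in more than $L/100$ positions.

Now take $\mathbf c$ uniformly at random. By averaging, we may fix an index $k$ and the codewords other
than $c_k$ so that
\begin{equation}\label{eq:close}
\p\big[\hat c_k\text{ and }c_k\text{ differ in at most }L/100\text{ positions}\big]
\ge\tfrac23\cdot0.84>\tfrac12 ,
\end{equation}
where $c_k$ is still uniform in $\CC$.

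Consider the mechanism that outputs all codewords within Hamming distance $L/100$ of $\hat c_k$. By the
entropy bound on Hamming balls, there are at most $J=e^{0.06L}$ of them. We have
$|\CC|\ge2^{L/2}\ge e^{0.34L}$. For $D=L/(50\eps)$, we also have
\[
D\delta\le L\delta/\eps\le L\sqrt\delta\le Le^{-\Lambda/2}\le Le^{-L}.
\]
Proposition~\ref{prop:packing} therefore bounds the probability in~\eqref{eq:close} by
$e^{0.02L}(e^{-0.28L}+Le^{-L})$. This is less than $1/2$ for large $L$, a contradiction.
\end{proof}

\section{Connectivity in Unweighted Graphs}\label{sec:simple}

We keep the notation of Section~\ref{sec:single}, now with $\eps=1/100$. For large $n$, the condition
$\delta\le1/n$ implies $\delta\le\eps^2$.

\thmsimple*

\begin{proof}[Proof of Theorem~\ref{thm:simple}]
(a) In the proof of Theorem~\ref{thm:single} we now have $\kappa=1$. The networks used there, and those
on the shortest chains between them, are simple directed acyclic graphs. So the same proof applies.

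\smallskip
(b) Start from the undirected graph $\Gamma^B$. In copy $k$, delete both edges at $x_p$ whenever
$c_k(p)=0$. Add a vertex $s$ adjacent to the whole $Y$-side. For each query $\tau$, add a vertex adjacent
to the whole $X$-side and to the vertices of the $Y$-side \emph{outside} $Y_\tau$. Finally, make $s$ and
the query vertices into a clique. Changing one codeword alters at most $2L=L/(50\eps)$ edges.

Fix a query $\tau$. The common neighbours of $s$ and $\tau$ are the other query vertices and the
vertices of the $Y$-side outside $Y_\tau$. Their number $g_\tau$ does not depend on $\mathbf c$. We claim
that
\[
\vc(s,\tau)=1+g_\tau+\nu_\tau(\mathbf c).
\]
The edge $s\tau$ gives one path, and each common neighbour gives another. Each edge $xy$ of a matching
between $X_{\mathbf c}$ and $Y_\tau$ gives the path $s,y,x,\tau$. All these paths are internally disjoint.

Conversely, in a family of internally disjoint $s$--$\tau$ paths, at most $1+g_\tau$ use the edge $s\tau$
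or a common neighbour. Each remaining path begins $s,y,x$ with $y\in Y_\tau$ and $x\in X_{\mathbf c}$. The
second edges of these paths form a matching, which proves the claim.

Subtracting $1+g_\tau$ turns estimates of $\vc(s,\tau)$ into estimates of $\nu_\tau(\mathbf c)$ with the same
error. Lemma~\ref{lem:recon} completes the proof.
\end{proof}

\section{Open Problems and Future Directions}

\paragraph{Between Pure and Approximate Privacy.}
For all pairs, we have determined the exponent at $\delta=0$ and at $\delta=1/\mathrm{poly}(n)$, but not for
exponentially small $\delta>0$.

\begin{open}
For constant $\eps$ and $\delta=2^{-n}$, is the optimal all-pairs error $n^{1+o(1)}$, $n^{3/2-o(1)}$, or
strictly in between?
\end{open}

\paragraph{Subpolynomial Factors.}
Our losses are powers of $q$, the length of a line of the code. It would be interesting to know whether a
purely private mechanism can save a superpolylogarithmic factor over Theorem~\ref{thm:generic}.

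\paragraph{All Pairs in Simple Graphs.}
Theorem~\ref{thm:approx} uses large capacities, and for simple graphs the Gaussian mechanism on all pairs is no
better than the trivial bound.

\begin{open}
Under approximate privacy, can all-pairs directed edge connectivity, or all-pairs vertex connectivity, of a simple
graph be released with error $n^{1-\Omega(1)}$?
\end{open}

\paragraph{Shortest Paths.}
For private all-pairs distances, the discrepancy of fixed paths cannot give a lower bound beyond
$\widetilde O(n^{1/4})$~\cite{BDG24}. Can a nonlinear construction do better under pure privacy? Our decoder does
not carry over directly, because it relies on a sink being able to set almost linearly many switches at once.

\end{document}
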